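\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Bcy}{B^{\operatorname{cy}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{Planar cuspidal curves and joins of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we give a short proof of the theorem of Hesselholt and
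Nikolaus~\cite{hn} that determines the $K$-groups of the curve
$y^a = x^b$ over a perfect $\Fp$-algebra, relative to its singular
point. The proof rests on an elementary observation. The part of
weight $m$ of the cyclic bar construction of the monoid
$\gen{t^a,t^b}$ is induced from a join, which has one factor for each
solution of $ai+bj = m$ in non-negative integers. The factor is a
circle if $i$ and $j$ are positive, and a finite set otherwise.

Fix relatively prime integers $a,b \geq 2$. For $m \geq 1$, let
$\ell(m) = \ell(a,b,m)$ count the solutions of $ai+bj = m$ in positive
integers, and put
$$S(a,b,r) = \{ m \geq 1 \mid \ell(m) \leq r \}.$$
The solutions correspond to the integers $0 < i < m/a$ in one residue
class modulo $b$, so $\ell(m)$ tends to infinity with $m$. Scaling
solutions shows that $\ell(m) \leq \ell(nm)$. Thus $S = S(a,b,r)$ is
finite and closed under passage to divisors, as is
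$S/n = \{m \mid nm \in S\}$. We write $\W_S(k)$ for the associated ring
of big Witt vectors~\cite[Section~1]{witt} and $W(k)$ for the ring of
$p$-typical Witt vectors.

\begin{bigthm}[Hesselholt--Nikolaus]\label{thm:main}
Let $k$ be a perfect $\Fp$-algebra and $A = k[x,y]/(y^a-x^b)$. For
$r \geq 0$ and $S = S(a,b,r)$, there is a canonical isomorphism,
natural in $k$,
$$K_{2r}(A,(x,y)) \simeq \W_S(k)/(V_a\W_{S/a}(k) + V_b\W_{S/b}(k)).$$
If $j$ is odd or negative, then $K_j(A,(x,y)) = 0$.
\end{bigthm}

For perfect fields, Hesselholt~\cite{cusps} derived this formula from a
conjecture about the cyclic bar construction.
Angeltveit~\cite{angeltveit} proved a stable, $p$-complete form of the
conjecture, by combining a calculation with explicit cycles and a study
of equivariant Picard groups. The proof in~\cite{hn} goes around the
conjecture. It uses instead the calculation of the Hochschild mixed
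complex of the curve in~\cite{bach} and~\cite{larsen}, as reworked
in~\cite[Section~5]{cusps}. Riggenbach's extension to perfectoid
rings~\cite{riggenbach} follows~\cite{hn} and takes Angeltveit's
theorem as input.

We need none of these results. They are replaced by
Theorem~\ref{thm:join}, which we prove from scratch, and whose only
arithmetic ingredient is B\'ezout's identity. The rest of the argument
also becomes shorter. We calculate the Tate groups only, and we read
them off from $\TP_*(k)$. As a result, we do without the parametrized
Atiyah duality, the spectra $\THH(k)^{hC_{p^v}}$ and their
corestriction maps, and the case by case evaluation of the equalizer
in~\cite{hn}. The results that we quote are general facts about trace
methods, perfect rings, and Witt vectors, which~\cite{hn} uses as well.

Several ideas are borrowed. From~\cite{hn} we take the reduction to a
cyclotomic spectrum graded by weight, the use of the $\Z$-module
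structure on $\THH(k)$, the factorization of the Frobenius in the proof
of Proposition~\ref{prop:ranges}, and the device of inverting the
Frobenius in low weights and the canonical map in high weights; see
also~\cite{speirs} and~\cite{riggenbach}. The homotopy type in
Theorem~\ref{thm:join} is the one predicted in~\cite{cusps}. We obtain
it by viewing $\gen{t^a,t^b}$ as glued from two free monoids. Gluing was
used by Tounai~\cite{tounai} for a related non-equivariant problem, the
homotopy type of intervals in the divisibility order of a monoid.

\section{Preparations for the proof}\label{sec:prep}

Let $\T \subset \mathbb{C}^{\times}$ be the unit circle and $C_n$ its
subgroup of order $n$. An equivariant map is called an equivalence if
the underlying map is one. We abbreviate $E = \THH(k)$, and we use the
following four standard facts.

\begin{enumerate}
\item[(i)] The fiber $K^{\mathrm{inv}}$ of the cyclotomic trace
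$K \to \TC$ is invariant under nilpotent extensions and takes Milnor
squares to cartesian squares \cite{dgm}, \cite[Section~3]{lt}. The map
$K(k[t]) \to K(k)$ given by $t \mapsto 0$ is an
equivalence~\cite[Theorem~1.5]{amm}.

\item[(ii)] Let $X$ be a bounded below spectrum with $\T$-action whose
homotopy groups are $\Fp$-vector spaces. Then $X^{t\T}$ is $p$-complete
and agrees with $(X^{tC_p})^{h(\T/C_p)}$. If $X$ is cyclotomic, then its
Frobenius $X \to X^{tC_p}$ therefore induces a map
$\varphi \colon X^{h\T} \to X^{t\T}$, and $\TC(X)$ is the fiber of
$\can - \varphi$~\cite[Section~II.4]{ns}. The fiber of $\can$ is
$X_{h\T}[1]$~\cite[Section~I.4]{ns}.

\item[(iii)] For a monoid $\Pi$, let $\Bcy(\Pi)$ be the realization of
the cyclic set $[n] \mapsto \Pi^{n+1}$. Edgewise subdivision makes it a
$C_p$-CW complex and gives a natural homeomorphism
$\Delta \colon \Bcy(\Pi) \to \Bcy(\Pi)^{C_p}$, which repeats a simplex
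$p$ times~\cite[Sections~1--2]{bhm}. The cyclotomic spectrum
$\THH(k[\Pi])$ is the tensor product of $E$ and
$\Sigma_+^{\infty}\Bcy(\Pi)$, where the Frobenius of the second factor
is induced by $\Delta$~\cite[Sections~IV.2--IV.3]{ns}.

\item[(iv)] There is a canonical map $\Z \to \THH(\Fp) \to E$ of
$\mathbb{E}_{\infty}$-rings with $\T$-action, where the action on $\Z$
is trivial~\cite[Section~IV.4]{ns}. We have
$\pi_*E^{t\T} = \TP_*(k) = W(k)[\tau^{\pm 1}]$, where $\tau$ has degree
$-2$ and comes from the standard generator of $H^2(B\T,\Z)$. On homotopy
groups, $\varphi \colon E \to E^{tC_p}$ is isomorphic to the inclusion
$k[\mu] \to k[\mu^{\pm 1}]$ with $\mu$ of degree
$2$~\cite[Theorem~6.1, Proposition~6.2]{bms}. In particular, the homotopy
groups of its fiber vanish in degrees above $-3$.
\end{enumerate}

Let $\gen{t} = \{1,t,t^2,\dots\}$ and let $\Pi = \gen{t^a,t^b}$ be the
submonoid generated by $t^a$ and $t^b$. Setting $x = t^a$ and $y = t^b$
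identifies $A$ with $k[\Pi] \subset k[t]$. This subring contains the
ideal $I = t^{ab}k[t]$, and both $A/I$ and $k[t]/I$ are nilpotent
extensions of $k$. By~(i), the map
$K^{\mathrm{inv}}(A) \to K^{\mathrm{inv}}(k[t])$ is an equivalence, and
\begin{equation}\label{eq:reduction}
K_j(A,(x,y)) \simeq \TC_{j+1}(X), \qquad
X = \operatorname{cofiber}(\THH(A) \to \THH(k[t])).
\end{equation}
The weight of a simplex of $\Bcy(\gen{t})$ is its total degree in $t$.
We write $\Bcy(-;m)$ for the part of weight $m$, and we let $B_m$ be the
cofiber of $\Bcy(\Pi;m)_+ \to \Bcy(\gen{t};m)_+$. It is a finite complex,
since each weight has only finitely many non-degenerate simplices, and
$B_0$ is a point. By~(iii), we have
$$X \simeq \bigoplus_{m \geq 1} X_m, \qquad X_m = E \otimes B_m.$$

In the following statement, $C_m/C_{m/n}$ denotes the empty set if $n$
does not divide $m$. Recall that the empty set is the unit for the join
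$*$.

\begin{theorem}\label{thm:join}
Let $m \geq 1$ and $J_m = (C_m/C_{m/a}) * (C_m/C_{m/b})$. As a map of
spaces with $\T$-action, the inclusion
$\Bcy(\Pi;m) \to \Bcy(\gen{t};m)$ is canonically equivalent to the
projection
$$\T \times_{C_m} (S(\lambda_m) * J_m) \longrightarrow \T/C_m,$$
where $S(\lambda_m)$ is the unit sphere in a unitary
$C_m$-representation $\lambda_m$ of complex dimension $\ell(m)$.
\end{theorem}

\begin{proof}
We begin with the classical model of $\Bcy(\gen{t})$;
compare~\cite{morton}. Consider the topological monoid of monomials
$$M = \{1\} \sqcup \coprod_{n \geq 1} \{ ut^n \mid u \in \T \},$$
on which $z \in \T$ acts by the substitution $t \mapsto zt$. Its part of
degree $m$ is the orbit $\T/C_m$ of $t^m$. The cyclic set
$[n] \mapsto \gen{t}^{n+1}$ is the free commutative monoid on its part of
weight one, whose realization is $\T$. Hence
$\Bcy(\gen{t}) = \coprod_{n \geq 0} \T^n/\Sigma_n$, and
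$$\Bcy(\gen{t}) \longrightarrow M, \qquad
[z_1,\dots,z_n] \longmapsto z_1 \cdots z_n t^n,$$
is an equivariant map of monoids. It is a homotopy equivalence. Indeed,
for $n \geq 1$, the space $\T^n/\Sigma_n$ is the quotient of the convex
set $\{\theta_1 \leq \dots \leq \theta_n \leq \theta_1+1\}$ in
$\mathbb{R}^n$ by the free $\Z$-action generated by
$\theta \mapsto (\theta_2,\dots,\theta_n,\theta_1+1)$, and our map is
covered by the $\Z$-equivariant map $\theta_1 + \dots + \theta_n$ to
$\mathbb{R}$.

Next, for a commutative topological monoid $G$, consider the topological
category whose objects are the pairs $(f,g) \in G^2$ and whose morphisms
are the triples
$$(f,h,g) \colon (f,h^ag) \longrightarrow (fh^b,g),$$
composed by multiplying the middle entries. Its nerve is a two-sided bar
construction $[q] \mapsto G \times G^q \times G$, and we let $R(G)$ be
the realization. The function $f^ag^b$ takes the same value on the source
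and the target of every morphism, so it defines a natural map of monoids
$\epsilon \colon R(G) \to G$.

Let $G$ be either $\gen{t}$ or $M$. We claim that $\epsilon^{-1}(t^m)$
is the join of the spaces
$$F_{i,j} = \{ (f,g) \in G^2 \mid
\deg f = i,\ \deg g = j,\ f^ag^b = t^m \},$$
where $(i,j)$ runs through the non-negative solutions of $ai+bj = m$. The
space of objects over $t^m$ is the disjoint union of the $F_{i,j}$. Every
morphism other than an identity increases $i$, because $1$ is the only
element of $G$ of degree zero. Conversely, let $(f,g) \in F_{i,j}$ and
$(f',g') \in F_{i',j'}$ with $i < i'$. A morphism from the first to the
second is an element $h \in G$ that satisfies the equations
$$h^b = f'/f, \qquad h^a = g/g'$$
of Laurent monomials. Choose integers $c$ and $d$ with $ad-bc = 1$. Since
$(f'/f)^a = (g/g')^b$, the equations have the unique solution
$h = (g/g')^d(f'/f)^{-c}$. It depends continuously on the two objects,
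and it lies in $G$, since its degree is positive. So the space of
non-degenerate $q$-simplices over $t^m$ is
$$\coprod_{i_0 < \dots < i_q}
F_{i_0,j_0} \times \dots \times F_{i_q,j_q},$$
and the face maps omit one factor. This is the definition of the join,
and the claim follows.

For $G = \gen{t}$, each $F_{i,j}$ is a point, so $\epsilon^{-1}(t^m)$ is a
simplex if $t^m \in \Pi$ and is empty otherwise. Thus
$R(\gen{t}) \to \Pi$ is an equivalence. The spaces $\Bcy(R(\gen{t}))$ and
$R(\Bcy(\gen{t}))$ are both the realization of
$([n],[q]) \mapsto \gen{t}^{(n+1)(q+2)}$, so we have a commutative diagram
of $\T$-spaces, graded by weight,
$$\xymatrix{
\Bcy(\Pi) \ar[d] &
{\Bcy(R(\gen{t})) = R(\Bcy(\gen{t}))} \ar[l] \ar[r] \ar[d]^{\epsilon} &
R(M) \ar[d]^{\epsilon} \\
\Bcy(\gen{t}) \ar@{=}[r] &
\Bcy(\gen{t}) \ar[r] &
M.
}$$
The upper left-hand map is an equivalence for every fixed $n$, and the
upper right-hand map is one for every fixed $q$. All degeneracy maps
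involved are inclusions of unions of components, so both maps are
equivalences after realization. In weight $m$, the right-hand vertical
map has target $\T/C_m$, and hence it is the projection from
$\T \times_{C_m} \epsilon^{-1}(t^m)$.

It remains to list the $C_m$-spaces $F_{i,j}$ for $G = M$. If $i,j > 0$,
then
$$F_{i,j} = \{ (ut^i,vt^j) \mid u^av^b = 1 \}
= \{ (w^{-b}t^i,w^at^j) \mid w \in \T \}$$
is a circle, and $z \in C_m$ multiplies $w = u^cv^d$ by $z^{ci+dj}$. The
join of these $\ell(m)$ circles is the unit sphere in the sum
$\lambda_m$ of the corresponding characters. A solution with $j = 0$
exists if and only if $a$ divides $m$, and in that case
$$F_{m/a,0} = \{ (ut^{m/a},1) \mid u^a = 1 \} = C_m/C_{m/a}.$$
In the same way, $i = 0$ contributes $C_m/C_{m/b}$.
\end{proof}

Let $e(m)$ be the greatest common divisor of those of the integers $m$,
$a$, and $b$ that divide $m$. Thus $e(m) = m$ if neither $a$ nor $b$
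divides $m$, and $e(m) = 1$ if both do. If exactly one of them divides
$m$, then $e(m)$ is that one.

\begin{lemma}\label{lem:tate}
The reduced homology of $B_m$, with any coefficients, is concentrated in
degrees $2\ell(m)$ through $2\ell(m)+2$. The group $\pi_j(X_m^{t\T})$ is
zero for $j$ even and is canonically isomorphic to $W(k)/e(m)$ for $j$
odd.
\end{lemma}

\begin{proof}
A chain complex with an action of $\T$ or $C_m$ that has only one non-zero
homology group is determined by this group and the action on it. In
particular, the complex orientation gives an equivariant equivalence
$\Z \otimes S^{\lambda} \simeq \Z[2\dim_{\mathbb{C}}\lambda]$ for every
unitary representation $\lambda$.

The functor that takes $F$ to the mapping cone of $F_+ \to S^0$ turns
joins into smash products and takes $S(\lambda)$ to $S^{\lambda}$. So
Theorem~\ref{thm:join} and~(iv) give
$$\Z \otimes B_m \simeq D[2\ell(m)], \qquad
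X_m \simeq (E \otimes_{\Z} D)[2\ell(m)],$$
where $D$ is the cofiber of
$\Z \otimes Y_+ \to \Z \otimes (\T/C_m)_+$ with
$Y = \T \times_{C_m} J_m$.

Suppose that neither $a$ nor $b$ divides $m$. Then $Y$ is empty. As
$\T/C_m$ is the unit circle in the character $z \mapsto z^m$, whose Euler
class is $m\tau$, we see that $D$ is the fiber of
$m\tau \colon \Z \to \Z[2]$.

Otherwise, the only homology of $D$ is $\Z/e(m)$ in degree $1$. Indeed, if
exactly one of $a$ and $b$ divides $m$, then $Y \to \T/C_m$ is a map of
circles of degree $e(m)$. If both do, then $Y$ is the double mapping
cylinder of $\T/C_{m/a} \leftarrow \T/C_{m/ab} \to \T/C_{m/b}$. It is
connected, has no homology above degree $1$, and
$H_1(Y) = \Z^2/\Z(b,-a)$ is mapped isomorphically onto $H_1(\T/C_m) = \Z$
by $(i,j) \mapsto ai+bj$. Since $\T$ is connected, we conclude that $D$ is
the cofiber of $e(m) \colon \Z[1] \to \Z[1]$ with trivial action.

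In either case, the underlying complex of $D$ is equivalent to a complex
of free abelian groups in degrees $0$, $1$, and $2$, which proves the
first assertion. For the second, apply the exact functor
$(E \otimes_{\Z} -)^{t\T}$ to these descriptions of $D$. By~(iv), the class
$\tau$ becomes invertible, so in either case the result is the cofiber of
multiplication by $e(m)$ on $E^{t\T}[1]$. Finally, $W(k)$ is
torsion-free.
\end{proof}

The map $\Delta$ multiplies weights by $p$, so the Frobenius of $X$
restricts to maps $\varphi \colon X_m \to X_{pm}^{tC_p}$. The next result
spares us the calculation of homotopy fixed points.

\begin{proposition}\label{prop:ranges}
For $m \geq 1$ and $j \in \Z$, the following maps are isomorphisms:
\begin{align*}
\can &\colon \pi_j(X_m^{h\T}) \to \pi_j(X_m^{t\T}),
&& \text{if $j \leq 2\ell(m)$,} \\
\varphi &\colon \pi_j(X_m^{h\T}) \to \pi_j(X_{pm}^{t\T}),
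&& \text{if $j > 2\ell(m)$.}
\end{align*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tate}, the spectrum $X_m$ is $2\ell(m)$-connective. So
the fiber $(X_m)_{h\T}[1]$ of $\can$ has no homotopy in degrees
$\leq 2\ell(m)$, which proves the first statement.

By~(iii), the map $\varphi \colon X_m \to X_{pm}^{tC_p}$ is the composite
$$E \otimes B_m \xrightarrow{\varphi \otimes \Delta}
E^{tC_p} \otimes B_{pm}^{C_p} \longrightarrow
(E \otimes B_{pm}^{C_p})^{tC_p} \longrightarrow
(E \otimes B_{pm})^{tC_p}.$$
The second map is an equivalence, because $(-)^{tC_p}$ is exact and
$B_{pm}^{C_p}$ is a finite complex. So is the third, because $B_{pm}$ is
obtained from its fixed set by attaching finitely many free $C_p$-cells,
and $(-)^{tC_p}$ annihilates induced spectra. The fiber of the composite
is therefore $\operatorname{fiber}(E \to E^{tC_p}) \otimes B_m$. By~(iv),
Lemma~\ref{lem:tate}, and the Atiyah--Hirzebruch spectral sequence, it has
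no homotopy in degrees above $-3 + (2\ell(m)+2) = 2\ell(m)-1$. The same is
then true of its homotopy fixed points, and the second statement follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The connectivity of $X_m$ tends to infinity with $m$. Hence the sum of the
$X_m$ is also their product, and the same holds for their homotopy orbits.
By~(ii), we obtain a fiber sequence
$$\TC(X) \longrightarrow \prod_{m \geq 1} X_m^{h\T}
\xrightarrow{\ \can - \varphi\ } \prod_{m \geq 1} X_m^{t\T},$$
in which $\can$ preserves $m$ and $\varphi$ multiplies it by $p$. The even
homotopy groups of the right-hand term vanish by Lemma~\ref{lem:tate}, and
so do those of the middle term by Proposition~\ref{prop:ranges}. In view
of~\eqref{eq:reduction}, for every integer $r$, the groups
$K_{2r}(A,(x,y))$ and $K_{2r-1}(A,(x,y))$ are thus the kernel and the
cokernel of $\can - \varphi$ on $\pi_{2r+1}$. We fix $r$ and put
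$S = S(a,b,r)$, which is empty if $r < 0$.

The map in question is a product, over the positive integers $m'$ prime to
$p$, of maps
$$\can - \varphi \colon \prod_{v \geq 0} N_v \longrightarrow
\prod_{v \geq 0} P_v,$$
where $N_v = \pi_{2r+1}(X_{p^vm'}^{h\T})$ and
$P_v = \pi_{2r+1}(X_{p^vm'}^{t\T})$. Let $s = s(m')$ be the least integer
$s \geq 0$ with $p^sm' \notin S$. Proposition~\ref{prop:ranges} says that
$\varphi \colon N_v \to P_{v+1}$ is invertible for $v < s$ and that
$\can \colon N_v \to P_v$ is invertible for $v \geq s$. Moreover,
$P_0 = 0$, since $e(m')$ is prime to $p$. So the equation
$(\can - \varphi)(\xi) = \eta$ is the system
$$\can(\xi_v) - \varphi(\xi_{v-1}) = \eta_v \qquad (v \geq 1).$$
For every $\eta$ and every prescribed value of $\xi_s$, this system has
exactly one solution. Indeed, the equations with $v > s$ successively
determine $\xi_{s+1}, \xi_{s+2}, \dots$, and those with $v \leq s$
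successively determine $\xi_{s-1}, \dots, \xi_0$. Hence $\can - \varphi$
is surjective, and $\xi \mapsto \can(\xi_s)$ identifies its kernel with
$P_s$. We conclude that the odd relative $K$-groups vanish and, by
Lemma~\ref{lem:tate}, that
\begin{equation}\label{eq:answer}
K_{2r}(A,(x,y)) \simeq \prod_{m'} W(k)/e(p^{s(m')}m').
\end{equation}
If $r < 0$, then every $s(m')$ is zero, and so is this product.

It remains to recognize~\eqref{eq:answer} for $r \geq 0$.
By~\cite[Proposition~1.10]{witt}, the maps $F_{m'}$, followed by
restriction to $p$-typical Witt vectors, give an isomorphism
$$\W_S(k) \simeq \prod_{m'} W_{s(m')}(k),$$
and there is a similar one for $S/n$. Write $n = p^un'$ with $n'$ prime to
$p$. We have $F_{m'}V_n = gV_{n/g}F_{m'/g}$ with
$g = \gcd(m',n)$~\cite[Lemma~1.5]{witt}, and restriction to $p$-typical
Witt vectors annihilates $V_{n/g}$ unless $g = n'$. So the $m'$th component
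of $V_n$ is zero unless $n'$ divides $m'$, and in that case it is the
projection to the factor indexed by $m'/n'$ followed by $n'V_{p^u}$. As
$k$ is perfect, $W_s(k) = W(k)/p^s$, and the image of $n'V_{p^u}$ is
$nW_s(k)$.

The $m'$th factor of $\W_S(k)/(V_a\W_{S/a}(k) + V_b\W_{S/b}(k))$ is
therefore the quotient of $W(k)$ by the ideal generated by $m = p^sm'$ and
by those $n \in \{a,b\}$ for which $n'$ divides $m'$. If $n$ divides $m$,
then it is among these generators. If $n'$ divides $m'$ but $n$ does not
divide $m$, then $u > s$, so $n$ lies in $mW(k)$ and may be omitted. Hence
the ideal is generated by those of $m$, $a$, and $b$ that divide $m$, that
is, by $e(m)$. This agrees with~\eqref{eq:answer}. All the isomorphisms
used are canonical and natural in $k$, and Theorem~\ref{thm:main} is
proved. \qed

\begin{remark}
The representation $\lambda_m$, the sum of the characters
$z \mapsto z^{ci+dj}$, is the one called $\lambda(a,b,m)$ in~\cite{cusps}.
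So Theorem~\ref{thm:join} identifies $B_m$, as a pointed space with
$\T$-action, with the space $\T_+ \wedge_{C_m} Y(a,b,m)$ that appears
in~\cite[Conjecture~B]{cusps}, with no need to stabilize or complete. That
conjecture also asks for maps of $C_m$-spaces that are compatible with
passage to fixed points. We have not needed these, and we make no claim
about the conjecture on polytopes in the same paper.
\end{remark}

\end{document}
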